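\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\centering\normalsize\scshape}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{0.5em}{}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\textbf{\large DESTRUCTION OF LAGRANGIAN TORUS\\ BY A NON-CROSSING ARGUMENT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small\textsc{Abstract.} Cheng and Wang proved that, for $H_0=\frac12|y|^2$ with $d\ge2$ degrees of freedom, the Lagrangian torus with any prescribed rotation vector can be destroyed by perturbations arbitrarily small in $C^{2d-\delta}$. We give a short proof without variational methods. The motion on a surviving torus would reduce to a planar flow, in which a few fast orbits force all the others to be fast.
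\end{quote}

\section{Introduction and main result}

Herman \cite[Chapter II]{H1} showed that an invariant circle of an integrable twist map, whatever its rotation number, can be removed by a perturbation which is small in $C^{3-\delta}$. For rotation numbers very close to rationals, Mather \cite{M} and Forni \cite{F} did the same in the smooth and in the analytic topology. Bessi \cite{B} gave an analytic example with more degrees of freedom.

On the side of persistence, circles of constant type survive $C^3$-small perturbations of the map \cite{H2}. With $d$ degrees of freedom, tori of constant type survive $C^{2d+\delta}$-small perturbations of the Hamiltonian \cite{P}. The recent preprint \cite{Pa} treats $C^{2d}$ perturbations under a Dini condition.

The exponent $2d$ cannot be lowered. This was shown by Cheng \cite{C} for KAM tori, and by Cheng and Wang \cite{CW} for Lagrangian tori. Wang \cite{W} later obtained the destruction with trigonometric polynomials. The proofs in \cite{CW,W} rest on the minimality of the orbits on the torus, and proceed by comparing the actions of carefully modified curves. Our purpose is to give an elementary proof of the theorem of \cite{CW}, in the following form. Throughout, $\T^d=\R^d/2\pi\Z^d$.

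\begin{Theorem}\label{main}
Let $d\ge2$ and $\omega\in\R^d$. There are functions $P_n\in C^\infty(\T^d)$, tending to $0$ in $C^s$ for every $s<2d$, such that the flow of
\[
H_n(x,y)=\tfrac12|y|^2-P_n(x),\qquad (x,y)\in\T^d\times\R^d,
\]
has no Lagrangian torus with rotation vector $\omega$.
\end{Theorem}

Thus one sequence serves for all the topologies $C^{2d-\delta}$. As in \cite{CW,W}, the tori under consideration are Lipschitz graphs. Remark \ref{graph} discusses embedded tori.

\begin{Definition}\label{def}
A Lagrangian torus with rotation vector $\omega$ is a flow-invariant graph
\[
\cT=\{(x,c+\nabla u(x)):x\in\T^d\},\qquad c\in\R^d,\quad u\in C^{1,1}(\T^d),
\]
such that every orbit on $\cT$, lifted to $\R^d$, satisfies $x(t)/t\to\omega$ as $t\to\pm\infty$.
\end{Definition}

One-sided or symmetric limits give the same notion. Indeed, each version says that $y$ has mean $\omega$ for every invariant probability measure on $\cT$.

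The perturbation is a weak pendulum in the angle $q=\ip kx$, where $k$ is an integer vector almost orthogonal to $\omega$, plus a much smaller term which depends on a second angle $\theta$. On a torus with rotation vector $\omega$, the pair $(q,\theta)$ follows a planar flow, and the pendulum is never inside its separatrix. At a suitable phase $\theta$ the small term raises the energy of the pendulum, which then completes a turn quickly. The other orbits cannot cross these fast ones, so they turn quickly too. This is incompatible with the smallness of $\ip k\omega$.

Several ingredients are borrowed. Combining a pendulum with a localized term goes back to Herman \cite{H1}, whose argument for twist maps is also geometric (see \cite{LW} for a recent account). The choice of $k$ and of the size of the pendulum follows \cite{C,CW}, up to logarithms. An energy jump followed by a logarithmic passage time is the mechanism of the separatrix map \cite{Ch}. Bounding a rotation number by the ordering of orbits is Poincar\'e's idea, and Lemma \ref{velocity} is an a priori estimate of the kind found in \cite{BK,H3}. What we add is the reduction of the torus to a planar flow, together with Lemma \ref{sign}. They let these tools replace all the action estimates, in every dimension, and they treat resonant and non-resonant vectors together.

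Section 2 destroys the torus when $\omega\ne0$ is close to a given resonance. Section 3 supplies the resonance, treats $\omega=0$, and so proves Theorem \ref{main}.

\section{Destruction of Lagrangian torus near a resonance}

Fix $\omega\neq0$ and $A>0$. Let $e$ be a coordinate vector or its negative, chosen so that $\nu:=\ip e\omega>0$. In this section $n$ is a large integer and $k\in\Z^d\setminus\{0\}$ is an indivisible vector (its entries are coprime) with
\begin{equation}\label{res}
|k|\le An,\qquad |\ip k\omega|\le An^{1-d}.
\end{equation}
Fix also a smooth function $\chi\ge0$ with support in $[1,2]$ and integral $1$. The constants $C$, and the meaning of ``$n$ large'', depend only on $d,\omega,A,\chi$. Put
\[
\lambda=n^{1-d}\log^2n,\qquad r=n^{-d},\qquad \mu=n^{-4d^2},
\]
and let $\phi$ be the $2\pi$-periodic function equal to $\chi(q/r)$ for $|q|\le\pi$. With $q=\ip kx$ and $\theta=\ip ex$, we define
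\begin{equation}\label{pot}
P_n(x)=\frac{W(q,\theta)}{|k|^2},\qquad W(q,\theta)=\lambda^2(1+\cos q)+\mu\,\phi(q)\cos\theta .
\end{equation}
For $2\le s\le 2d$ we have
\begin{equation}\label{norm}
\|P_n\|_{C^s}\le C\lambda^2|k|^{s-2}+C\mu\,(n/r)^{2d}\le C\,n^{s-2d}\log^4n,
\end{equation}
because $\mu(n/r)^{2d}=n^{-2d(d-1)}\le n^{-2d}$.

\begin{Lemma}\label{key}
Under \eqref{res}, and for $n$ large, the flow of $H_n=\frac12|y|^2-P_n$ has no Lagrangian torus with rotation vector $\omega$.
\end{Lemma}

The proof is completed in Subsection 2.3, after a study of the motion on such a torus.

\subsection{The velocity on an invariant torus}

\begin{Lemma}\label{velocity}
Let $P\in C^\infty(\T^d)$ and $\varepsilon>0$ satisfy $|P|,|\nabla P|\le\varepsilon$. Let $\cT$ be a Lagrangian torus of $H=\frac12|y|^2-P$, with any rotation vector $\omega$. Then $H$ is constant on $\cT$, and $|y-\omega|\le C\sqrt\varepsilon$ on $\cT$, where $C$ depends only on $d$.
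\end{Lemma}

\begin{proof}
Write $p=c+\nabla u$. At almost every point $Dp$ exists and is symmetric, and invariance gives $Dp\,p=\nabla P$. So the Lipschitz function $\frac12|p|^2-P$ has zero gradient almost everywhere, and is constant.

Evaluating this constant at a critical point $x_0$ of $u$, we get
$\ip c{\nabla u}+\frac12|\nabla u|^2=P-P(x_0)\ge-2\varepsilon$. Hence, along an orbit,
\[
\frac{d}{dt}u(x(t))=\ip{c+\nabla u}{\nabla u}\ge\tfrac12|\nabla u|^2-2\varepsilon .
\]
Let $m=\max|\nabla u|$, and start the orbit at a point where this maximum is attained. Since $|\dot y|\le\varepsilon$, we have $|\nabla u(x(t))|\ge m/2$ for $0\le t\le m/(2\varepsilon)$. Therefore
\[
\frac m{2\varepsilon}\Big(\frac{m^2}8-2\varepsilon\Big)\le\max u-\min u\le\pi\sqrt d\,m,
\]
and $m\le C\sqrt\varepsilon$. Finally, $\omega$ is a time average of $y$, so $|\omega-c|\le m$ and $|y-\omega|\le2m$.
\end{proof}

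For the rest of this section, suppose that $\cT$ is a Lagrangian torus of $H_n$ with rotation vector $\omega$. We lift it to $\R^d\times\R^d$, where it is the graph of $\nabla U$ with $U=\ip cx+u$. The equations of motion are
\begin{equation}\label{motion}
\dot x=y,\qquad \dot y=|k|^{-2}\,(W_q\,k+W_\theta\,e).
\end{equation}
Let $v^\perp$ denote the component of a vector $v$ orthogonal to $k$. As $n\to\infty$, both $y$ and $y^\perp$ tend to $\omega$ uniformly on $\cT$, by Lemma \ref{velocity}, \eqref{norm} and \eqref{res}. Thus, for $n$ large,
\begin{equation}\label{bounds}
\frac\nu2\le\dot\theta\le2\nu,\qquad \ip e{y^\perp}\ge\frac\nu2,\qquad|\dot q|\le Cn\qquad\text{on }\cT.
\end{equation}

The vectors $k$ and $e$ are independent, since $k=\pm e$ would violate \eqref{res}. If $v$ is orthogonal to both, then $\ip vy$ is constant along each orbit by \eqref{motion}, so it equals $\ip v\omega$ everywhere on $\cT$. It follows that $U(x+v)=U(x)+\ip v\omega$, and hence $\nabla U(x+v)=\nabla U(x)$. In other words, on $\cT$ the velocity depends only on $(q,\theta)$. We conclude:
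\begin{quote}
\emph{The orbits on $\cT$ project onto the integral curves of a Lipschitz vector field in the $(q,\theta)$-plane. In particular, two projected orbits which meet coincide.}
\end{quote}
From now on we work in this plane. Let $\Sigma_j$ be the line $q=2\pi j$. As $k$ is indivisible, some translation in $2\pi\Z^d$ increases $q$ by $2\pi$. It preserves the vector field and carries each $\Sigma_j$ to $\Sigma_{j+1}$.

\subsection{The energy of the pendulum}

Set $h=\frac12\dot q^2-W(q,\theta)$, so that
\begin{equation}\label{split}
H_n=|k|^{-2}h+\tfrac12|y^\perp|^2.
\end{equation}
Since $H_n$ is conserved and $\dot y^\perp=|k|^{-2}W_\theta\,e^\perp$, we have
\begin{equation}\label{kick}
\dot h=\mu\,\phi(q)\sin\theta\,\ip e{y^\perp}.
\end{equation}
Outside the strips $q\in(r,2r)+2\pi\Z$, the vector $y^\perp$ is conserved, and $q$ moves as the pendulum $\ddot q=-\lambda^2\sin q$ with energy $h$. The stable equilibrium $q=\dot q=0$ has energy $-2\lambda^2$, and the separatrix has energy $0$.

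\begin{Lemma}\label{sign}
On $\Sigma_0$ we have $\dot q\neq0$ and $h\ge0$.
\end{Lemma}

\begin{proof}
Suppose that $\dot q=0$ at some $z\in\Sigma_0$. By the stability of the equilibrium, the orbit of every point near $z$ stays in $|q|<r$ for all time. On such an orbit $y^\perp$ is constant, and so equals $\omega^\perp$. Since $H_n$ is constant on $\cT$, \eqref{split} shows that $h$ is constant near $z$, with value $h(z)=-2\lambda^2$. This is absurd, because $h\ge-\lambda^2(1+\cos q)>-2\lambda^2$ for $0<|q|<r$.

So $\dot q$ has a constant sign on $\Sigma_0$. Suppose that $h<0$ at a point of $\Sigma_0$, and follow its orbit, forward or backward in time, into the region $-\pi<q<0$. There $\phi=0$, so the pendulum swings back and meets $\Sigma_0$ again with the opposite value of $\dot q$. This is a contradiction.
\end{proof}

Reversing time, we may replace $\cT$, $\omega$, $e$ by $\{(x,-y):(x,y)\in\cT\}$, $-\omega$, $-e$. This changes the sign of $\dot q$. It leaves $\nu$ and \eqref{res} unchanged, and also $P_n$, because $W$ is even in $\theta$. We may therefore assume that
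\begin{equation}\label{pos}
\dot q>0\quad\text{on }\Sigma_0 .
\end{equation}

\begin{Lemma}\label{fast}
Let $\theta_0\in\frac\pi6+2\pi\Z$. The orbit of $(0,\theta_0)$ reaches $\Sigma_1$, with $\dot q>0$ all the way, in time at most $T:=Cn^{d-1}/\log n$.
\end{Lemma}

\begin{proof}
Let $\tau=2r/\lambda$, which tends to $0$ as $n\to\infty$. For $0\le t\le\tau$ we have $\sin\theta\ge\frac12$ by \eqref{bounds}. Hence, by \eqref{kick} and Lemma \ref{sign},
\[
\dot h\ge\tfrac14\nu\mu\,\phi(q)\ge0\qquad\text{and}\qquad h\ge0 .
\]
During this time, and as long as $0\le q\le2r$, we get $\dot q^2\ge2W\ge\lambda^2$, since $\mu=o(\lambda^2)$. In view of \eqref{pos}, the orbit reaches $q=2r$ at a time $t_1\le\tau$, with $\dot q\ge\lambda$ on $[0,t_1]$. Moreover, by \eqref{bounds},
\[
h(t_1)\ge\frac{\nu\mu}4\int_0^{2r}\frac{\phi(q)}{\dot q}\,dq\ge\frac{\mu r}{Cn}\ge\kappa^2,\qquad\text{where }\kappa=n^{-3d^2}.
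\]
For $2r\le q\le2\pi$ the energy keeps this value, so that
\[
\dot q^2=2h(t_1)+4\lambda^2\cos^2\frac q2\ge\Big(\kappa+\frac\lambda\pi|q-\pi|\Big)^2 .
\]
The time needed to reach $\Sigma_1$ is thus at most
\[
\tau+\int_0^{2\pi}\frac{dq}{\kappa+\frac\lambda\pi|q-\pi|}
=\tau+\frac{2\pi}\lambda\log\Big(1+\frac\lambda\kappa\Big)\le\frac{C\log n}\lambda=\frac{Cn^{d-1}}{\log n}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{key}}

Consider the orbit of an arbitrary point $(0,\theta')\in\Sigma_0$, and choose $\theta_0\in\frac\pi6+2\pi\Z$ with $\theta'<\theta_0\le\theta'+2\pi$. By Lemma \ref{fast} and \eqref{bounds}, the orbit of $(0,\theta_0)$ contains an arc
\[
\theta=g(q),\quad0\le q\le2\pi,\qquad\text{with}\quad g(0)=\theta_0,\quad g\le\theta_0+2\nu T .
\]
By \eqref{pos}, no orbit meets $\Sigma_0$ twice. So the orbit of $(0,\theta')$ stays in $q>0$ for $t>0$. For the same reason it differs from the orbit of $(0,\theta_0)$, and hence cannot meet the arc. Until it reaches $\Sigma_1$, it therefore satisfies
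\[
\theta'+\frac\nu2\,t\le\theta(t)<g(q(t))\le\theta'+2\pi+2\nu T .
\]
Consequently it reaches $\Sigma_1$ in time at most $4\pi/\nu+4T$, which is less than $5T$ for $n$ large. By translation, the same bound holds for every passage from $\Sigma_j$ to $\Sigma_{j+1}$. Thus
\[
\ip k\omega=\lim_{t\to+\infty}\frac{q(t)}t\ge\frac{2\pi}{5T}\ge\frac{\log n}{C}\;n^{1-d},
\]
which contradicts \eqref{res} for $n$ large.\qed

\section{Destruction of Lagrangian torus for every rotation vector}

\subsection{Choice of the resonance}

The following form of Dirichlet's theorem holds whether or not $\omega$ is resonant.

\begin{Lemma}\label{dirichlet}
Let $A=\sqrt d\,(1+|\omega|)$. For every $n\ge1$ there is an indivisible $k\in\Z^d\setminus\{0\}$ satisfying \eqref{res}.
\end{Lemma}

\begin{proof}
As $m$ runs over the more than $n^d$ points of $\{0,\dots,n\}^d$, the numbers $\ip m\omega$ stay in an interval of length $An$. So there are $m\ne m'$ with $|\ip{m-m'}\omega|\le An^{1-d}$. Let $k$ be $m-m'$ divided by the greatest common divisor of its entries.
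\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\omega\ne0$. For each large $n$, take $k$ from Lemma \ref{dirichlet} and define $P_n$ by \eqref{pot}. By \eqref{norm}, $P_n\to0$ in $C^s$ for every $s<2d$. By Lemma \ref{key}, $H_n$ has no Lagrangian torus with rotation vector $\omega$.

Let $\omega=0$. We take $P_n=\frac1n\prod_{i=1}^d(1-\cos x_i)$, which vanishes on the boundary of the cube $[0,2\pi]^d$ and is positive inside. Suppose that the graph of $\nabla U$, with $U=\ip cx+u$, is a Lagrangian torus with rotation vector $0$. By Lemma \ref{velocity}, $|\nabla U|^2=2(E+P_n)$ for a constant $E$, and $E\ge0$ because $P_n$ has zeros. Along an orbit,
\[
\frac d{dt}U(x(t))=|\nabla U|^2\ge2E,\qquad\text{while}\qquad \frac{U(x(t))}t\to\ip c\omega=0 .
\]
Hence $E=0$, and $\nabla U$ vanishes on the boundary of the cube. This boundary is connected, as $d\ge2$, so $U$ is constant on it. Then $U$ has a critical point inside the cube, where however $|\nabla U|^2=2P_n>0$. This contradiction proves the theorem.\qed

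\begin{Remark}\label{graph}
Let $\cT$ be a smooth embedded invariant Lagrangian torus, not assumed to be a graph, whose orbits all have rotation vector $\omega$. If $\omega$ is non-resonant, or if $\cT$ is homotopic to the zero section, then $\cT$ satisfies Definition \ref{def}, and so is excluded by Theorem \ref{main}.

Indeed, in both cases the pull-back $H^1(\T^d;\R)\to H^1(\cT;\R)$ is an isomorphism. (Otherwise $\ip m{dx}$ is exact on $\cT$ for some $m\in\Z^d\setminus\{0\}$, which gives $\ip m\omega=0$.) So $\cT$ becomes exact after a translation in $y$. By \cite[Theorem 1.5]{AOS}, a compact exact Lagrangian submanifold of $T^*\T^d$ which is invariant under the flow of a Tonelli Hamiltonian is the graph of the differential of a $C^{1,1}$ function.

For resonant $\omega$, small oscillations of the pendulum can form invariant tori which are not graphs. These lie outside the scope of \cite{CW}, whose proof uses the graph property, and of Theorem \ref{main}.
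\end{Remark}

\begin{Remark}
Theorem \ref{main} remains true with $\frac12\ip{My}y$ in place of $\frac12|y|^2$, for any positive definite symmetric matrix $M$; the closing remark of \cite{CW} covers diagonal $M$. A linear change of variables reduces this case to $\frac12|y|^2$ on the quotient of $\R^d$ by another lattice. One then takes $k$ and $e$ indivisible in the dual lattice and replaces the cube by a fundamental parallelepiped. Since we never needed orthogonal lattice vectors, only the constants change.
\end{Remark}

\begin{thebibliography}{AOS}
\small
\bibitem[AOS]{AOS} L. Amorim, Y.-G. Oh and J. Oliveira dos Santos, \emph{Exact Lagrangian submanifolds, Lagrangian spectral invariants and Aubry--Mather theory}, arXiv:1603.06966.
\bibitem[BK]{BK} D. Bernstein and A. Katok, \emph{Birkhoff periodic orbits for small perturbations of completely integrable Hamiltonian systems with convex Hamiltonians}, Invent. Math. 88 (1987), 225--241.
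\bibitem[B]{B} U. Bessi, \emph{An analytic counterexample to the KAM theorem}, Ergodic Theory Dynam. Systems 20 (2000), 317--333.
\bibitem[C]{C} C.-Q. Cheng, \emph{Non-existence of KAM torus}, Acta Math. Sin. (Engl. Ser.) 27 (2011), 397--404.
\bibitem[CW]{CW} C.-Q. Cheng and L. Wang, \emph{Destruction of Lagrangian torus for positive definite Hamiltonian systems}, Geom. Funct. Anal. 23 (2013), 848--866.
\bibitem[Ch]{Ch} B. V. Chirikov, \emph{A universal instability of many-dimensional oscillator systems}, Phys. Rep. 52 (1979), 263--379.
\bibitem[F]{F} G. Forni, \emph{Analytic destruction of invariant circles}, Ergodic Theory Dynam. Systems 14 (1994), 267--298.
\bibitem[H1]{H1} M. R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol.~1}, Ast\'erisque 103--104 (1983).
\bibitem[H2]{H2} M. R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau, Vol.~2}, Ast\'erisque 144 (1986).
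\bibitem[H3]{H3} M. R. Herman, \emph{In\'egalit\'es ``a priori'' pour des tores lagrangiens invariants par des diff\'eomorphismes symplectiques}, Publ. Math. IH\'ES 70 (1989), 47--101.
\bibitem[LW]{LW} Y. Liu and L. Wang, \emph{Herman's converse KAM mechanism revisited}, arXiv:2512.03313.
\bibitem[M]{M} J. N. Mather, \emph{Destruction of invariant circles}, Ergodic Theory Dynam. Systems 8$^*$ (1988), 199--214.
\bibitem[Pa]{Pa} J. Paulusch, \emph{Differentiable invariant tori in nearly integrable Hamiltonian systems with $C^{2n}$ perturbations satisfying a Dini condition}, arXiv:2611.37156.
\bibitem[P]{P} J. P\"oschel, \emph{Integrability of Hamiltonian systems on Cantor sets}, Comm. Pure Appl. Math. 35 (1982), 653--696.
\bibitem[W]{W} L. Wang, \emph{Quantitative destruction and persistence of Lagrangian torus in Hamiltonian systems}, arXiv:2312.01695.
\end{thebibliography}

\end{document}
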